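# A short proof of the Fredholm theorem for elliptic boundary problems in $L_p$-spaces of generalized smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anop and Murach extended the classical Fredholm theorem for elliptic boundary problems from the Sobolev spaces $H^s_p$ to the spaces $H^{s,\varphi}_p$, where $\varphi$ varies slowly. We prove their theorem at full strength without interpolation theory. The passage from $\varphi\equiv1$ to general $\varphi$ rests on one finite algebraic identity and the scalar Mikhlin multiplier theorem. The same argument covers all $p\in(1,\infty)$ and treats Sobolev and Besov spaces together.

## 1. The theorem, earlier proofs, and what is new

### 1.1. Spaces

Let $\Upsilon$ be the class of positive functions $\varphi\in C^\infty[1,\infty)$ such that

- (i) $\varphi(\lambda t)/\varphi(t)\to1$ as $t\to\infty$, for every $\lambda>0$;
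- (ii) $t^k|\varphi^{(k)}(t)|\le c_k\varphi(t)$ for all $t\ge1$ and $k\ge1$.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $a(D)=\mathcal F^{-1}a\mathcal F$. On each $\mathbb R^d$ fix a smooth function $\chi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put
$$
\chi_k(\xi)=\chi(2^{-k}\xi),\qquad \beta_0=\chi_0,\qquad \beta_k=\chi_k-\chi_{k-1}\quad(k\ge1).
$$

Let $1<p<\infty$, $s\in\mathbb R$ and $\varphi\in\Upsilon$. The spaces $H^{s,\varphi}_p(\mathbb R^d)$ and $B^{s,\varphi}_p(\mathbb R^d)$ consist of the tempered distributions for which the respective norm
$$
\|\langle D\rangle^s\varphi(\langle D\rangle)u\|_{L_p},
\qquad
\Big(\sum_{k\ge0}\big(2^{ks}\varphi(2^k)\|\beta_k(D)u\|_{L_p}\big)^p\Big)^{1/p}
$$
is finite. For $\varphi\equiv1$ these are the classical spaces $H^s_p$ and $B^s_p=B^s_{p,p}$.

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. The space $H^{s,\varphi}_p(\Omega)$ consists of the restrictions to $\Omega$ of elements of $H^{s,\varphi}_p(\mathbb R^n)$, with the quotient norm.

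On $\Gamma$ fix finitely many charts $\pi_i:V_i\to\Gamma_i$, with $V_i\subset\mathbb R^{n-1}$, that cover $\Gamma$. Fix a subordinate smooth partition of unity $(\zeta_i)$. For $v\in\mathcal D'(\Gamma)$ put $J_\Gamma v=((\zeta_iv)\circ\pi_i)_i$, extending each component by zero. The space $B^{s,\varphi}_p(\Gamma)$ consists of all $v$ such that $J_\Gamma v\in\prod_iB^{s,\varphi}_p(\mathbb R^{n-1})$, with norm $\|J_\Gamma v\|$.

### 1.2. Statement

Let $A$ be a properly elliptic differential operator of order $2q$ on $\overline\Omega$. Let $B_1,\dots,B_q$ be boundary differential operators of orders $m_1,\dots,m_q$ that satisfy the Lopatinskii condition with respect to $A$. All coefficients are smooth. Put
$$
P=(A,B_1,\dots,B_q),\qquad m=\max_j m_j .
$$
The case $m\ge2q$ is allowed.

**Theorem** (Anop–Murach [1, Theorem 3.1]). *There are finite-dimensional spaces $N\subset C^\infty(\overline\Omega)$ and $M\subset C^\infty(\overline\Omega)\times C^\infty(\Gamma)^q$ with the following property. For all $1<p<\infty$, $s>m+1/p$ and $\varphi\in\Upsilon$, the map $P$ extends uniquely from $C^\infty(\overline\Omega)$ to a bounded operator*
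$$
P:\ X^\varphi:=H^{s,\varphi}_p(\Omega)\ \longrightarrow\ Y^\varphi:=H^{s-2q,\varphi}_p(\Omega)\times\prod_{j=1}^qB^{s-m_j-1/p,\varphi}_p(\Gamma),
$$
*and*
$$
\ker P=N,\qquad Y^\varphi=M\oplus P(X^\varphi).
$$
*In particular, $P$ is Fredholm, and its index $\dim N-\dim M$ does not depend on $s$, $p$ or $\varphi$.*

### 1.3. Earlier results and proofs

The case $\varphi\equiv1$ is classical. It goes back to Agmon, Douglis and Nirenberg [3], and in the form above it is contained in Johnsen [8]. The case $p=2$ is due to Mikhailets and Murach [11] for $m<2q$, and to Kasirenko and Murach [9] for $m\ge2q$. The content of the Theorem is the passage to general $\varphi$ for all $p$. I know two routes to it, and both start from the classical case.

**Two-step interpolation.** The proof in [1] reaches $H^{s,\varphi}_2$ by quadratic interpolation with a function parameter, and uses the $p=2$ case of the Theorem. It then changes $p$ by complex interpolation. This requires:

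- Triebel's interpolation theorem for general function spaces [15];
- the Cobos–Fernandez retraction theorem [4];
- complex interpolation of weighted vector-valued sequence spaces;
- a theorem on interpolation of Fredholm operators [6].

For $p\ne2$, three ranges of $(s,p)$ are treated separately.

**The $\pm$ method.** The preprint [2] studies O-regularly varying smoothness, with applications to elliptic problems. It obtains generalized Sobolev spaces from classical ones with the same $p$ by the Gustavsson–Peetre $\pm$ method [7]; see the account in [5, Section 4]. This gives the most direct route that I can assemble from the literature. In its standard form it requires:

- the Littlewood–Paley identification $H^{s,\varphi}_p=F^{s,\varphi}_{p,2}$ [4];
- the representation of the Sobolev and Besov spaces as retracts of weighted $L_p(\ell_2)$ and $\ell_p(L_p)$;
- the construction of the $\pm$ functor and its computation on these couples;
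- interpolation of Fredholm operators.

### 1.4. What is new

The new contribution is the proof, which uses none of the tools in these two lists. Identity (4) below writes an arbitrary linear operator $T$, on functions of bounded spectrum, as a finite average of operators
$$
b^+(D)\,T\,a^+(D)+b^-(D)\,T\,a^-(D).
$$
The four scalar symbols are explicit. They are chosen so that $T$ needs to be estimated only on the classical spaces of smoothness $s+\varepsilon$ and $s-\varepsilon$. The symbol bounds come down to two geometric series. No result about generalized smoothness is quoted, and there are no cases in $s$ or $p$.

I do not claim the resulting boundedness statement (Lemma 2) as new, since it is what the $\pm$ method provides. Several underlying ideas are also known. Multiplying dyadic pieces by unimodular scalars is the idea behind [7]. Averaging over such scalars to extract the diagonal of an operator is a classical device; see [10, Proposition 1.c.8]. Section 4 is the usual retraction argument, and Section 5 uses the usual generalized inverse.

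## 2. Classical inputs

Beyond elementary analysis, we use the following four facts. None of them involves a function parameter, and the last three are also inputs to [1]. Throughout, $1<p<\infty$.

**(C1) Mikhlin's theorem** [13, Chapter IV, §3]. If $a\in C^\infty(\mathbb R^d)$ and $|\partial^\alpha a(\xi)|\le C_0\langle\xi\rangle^{-|\alpha|}$ for $|\alpha|\le d+1$, then $\|a(D)\|_{L_p\to L_p}\le C(d,p)\,C_0$.

**(C2) Extension** [12, Theorem 4.1]. Let $K_\Omega$ denote restriction to $\Omega$. There is a single linear map $J_\Omega$ with $K_\Omega J_\Omega=I$ that is bounded $H^\sigma_p(\Omega)\to H^\sigma_p(\mathbb R^n)$ for all $\sigma\in\mathbb R$.

**(C3) Gluing charts.** Choose $\eta_i\in C_0^\infty(V_i)$ equal to $1$ near $\pi_i^{-1}(\operatorname{supp}\zeta_i)$. Put $K_\Gamma(f_i)_i=\sum_i(\eta_if_i)\circ\pi_i^{-1}$, extending each term by zero, so that $K_\Gamma J_\Gamma=I$. Then $K_\Gamma$ is bounded $\prod_iB^\sigma_p(\mathbb R^{n-1})\to B^\sigma_p(\Gamma)$ for all $\sigma\in\mathbb R$. This is the invariance of classical Besov spaces under smooth cutoffs and changes of variables [14, Sections 2.8.2, 2.10.2 and 3.2.3].

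**(C4) The classical Fredholm theorem.** There are spaces $N$ and $M$, independent of $s$ and $p$, for which the statement in Section 1.2 holds with $\varphi\equiv1$. See [8, Theorems 1.1 and 1.3], and [8, Theorem 5.2] for the multi-order formulation. In the terminology of [8], each $B_j$ has class at most $m+1$, which gives the range $s>m+1/p$.

## 3. The averaging identity

Fix $p$ and $\varphi\in\Upsilon$. For every $\delta>0$,
$$
\frac{\varphi(t)}{\varphi(\tau)}\le C_\delta\max\Big(\frac t\tau,\frac\tau t\Big)^{\delta}\qquad(t,\tau\ge1).\tag{1}
$$
This is Potter's bound. To see it, note that (ii) gives $|(\log\varphi)'(t)|\le c_1/t$, so $\varphi(t)\asymp\varphi(2^k)$ on $[2^k,2^{k+1}]$, uniformly in $k$. By (i), $2^{-\delta}\le\varphi(2^{k+1})/\varphi(2^k)\le2^\delta$ for all but finitely many $k$. Multiplying these inequalities gives (1).

By a *weight* we mean a function $w(t)=t^\sigma\varphi(t)^\nu$ with $\sigma,\nu\in\mathbb R$. Let $S(w)$ be the class of smooth symbols satisfying
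$$
|\partial^\alpha a(\xi)|\le C_\alpha\,w(\langle\xi\rangle)\,\langle\xi\rangle^{-|\alpha|}\qquad\text{for all }\alpha .
$$
A family is *bounded in $S(w)$* if the same constants $C_\alpha$ serve for all its members. By (ii) and the chain rule, $w(\langle\cdot\rangle)\in S(w)$. By the Leibniz rule, $S(v)S(w)\subset S(vw)$.

The cutoffs satisfy
$$
\begin{gathered}
|\partial^\alpha\beta_k|+|\partial^\alpha\chi_k|\le C_\alpha2^{-k|\alpha|},\\
\operatorname{supp}\beta_k\cup\operatorname{supp}\nabla\chi_k\subset Z_k:=\{2^{k-1}\le\langle\xi\rangle\le2^{k+2}\}.
\end{gathered}\tag{2}
$$
Each $\xi$ lies in at most four shells $Z_k$. By (1), every weight satisfies $w(\langle\xi\rangle)\asymp w(2^k)$ when $\langle\xi\rangle\asymp2^k$.

Let $E$ stand for $H_p(\mathbb R^d)$ or $B_p(\mathbb R^d)$. Write $E[w]$ for the space defined in Section 1.1 with $w(t)$ in place of $t^s\varphi(t)$. The first lemma restates Mikhlin's theorem for these spaces.

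**Lemma 1.** *Let $v$ and $w$ be weights. If $a$ ranges over a bounded family in $S(v/w)$, then the operators $a(D):E[v]\to E[w]$ are uniformly bounded.*

*Proof.* For $E=H_p$, apply (C1) to $a\cdot(w/v)(\langle\cdot\rangle)\in S(1)$.

For $E=B_p$, put $g_k=(w/v)(2^k)\,a\,(\beta_{k-1}+\beta_k+\beta_{k+1})$, where $\beta_{-1}=0$. By (2), the $g_k$ are bounded in $S(1)$. Since $w(2^k)\beta_ka=g_k\,v(2^k)\beta_k$, (C1) gives
$$
w(2^k)\|\beta_k(D)a(D)u\|_{L_p}\le C\,v(2^k)\|\beta_k(D)u\|_{L_p}.
$$
Sum the $p$-th powers over $k$. ∎

Taking $a=1$ and using (1), we obtain the continuous embeddings
$$
E^{s+\varepsilon}\subset E^{s,\varphi}\subset E^{s-\varepsilon}\qquad(\varepsilon>0).\tag{3}
$$
They pass to $\Omega$ and $\Gamma$ by the definitions of the norms. The spaces $E^{s,\varphi}$ are complete: $H^{s,\varphi}_p$ is isometric to $L_p$, and for $B^{s,\varphi}_p$ completeness follows from (3) and Fatou's lemma.

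The next lemma is the heart of the proof.

**Lemma 2.** *Let each of $E$ and $F$ be $H_p$ or $B_p$ over a Euclidean space; the two dimensions may differ. Let $s,r\in\mathbb R$ and $\varepsilon>0$. Suppose that a bounded linear operator $T:E^{s-\varepsilon}\to F^{r-\varepsilon}$ restricts to a bounded operator $E^{s+\varepsilon}\to F^{r+\varepsilon}$. Then it restricts to a bounded operator $E^{s,\varphi}\to F^{r,\varphi}$.*

*Proof.* **The identity.** Put
$$
w_\pm(t)=t^{\mp\varepsilon}\varphi(t),\qquad \chi_k^+=1-\chi_k,\qquad \chi_k^-=\chi_k .
$$
For an integer $\ell\ge0$ and a root of unity $z$ with $z^{\ell+1}=1$, define
$$
a_z^\pm=\sum_{k=0}^{\ell}z^k\,w_\pm(2^k)\,\beta_k,
\qquad
b_z^\pm=\sum_{k=0}^{\ell}\frac{z^{-k}}{w_\pm(2^k)}\,\chi_k^\pm .
$$
The symbols $a_z^\pm$ act on the source of $T$, and the symbols $b_z^\pm$ on its target.

For $0\le j,k\le\ell$, the average of $z^{k-j}$ over these roots is $1$ if $j=k$ and $0$ otherwise. Also $\chi_k^++\chi_k^-=1$. Hence, for $u\in E^{s,\varphi}$,
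$$
\boxed{\ \frac1{\ell+1}\sum_{z}\sum_\pm b_z^\pm(D)\,T\,a_z^\pm(D)u
=\sum_{k=0}^\ell\sum_\pm\chi_k^\pm(D)\,T\,\beta_k(D)u
=T\chi_\ell(D)u.\ }\tag{4}
$$

**The symbol bounds.** We claim that, as $\ell$ and $z$ vary, the $a_z^\pm$ are bounded in $S(w_\pm)$ and the $b_z^\pm$ are bounded in $S(1/w_\pm)$.

Fix $\xi$ and put $t=\langle\xi\rangle$. Consider $\partial^\alpha a_z^\pm(\xi)$ for any $\alpha$, and $\partial^\alpha b_z^\pm(\xi)$ for $\alpha\ne0$. Only the terms with $\xi\in Z_k$ contribute to these sums. There are at most four such terms, and each has $2^k\asymp t$. So (2) gives the required bounds.

It remains to bound $b_z^\pm(\xi)$ itself. If $\chi_k^+(\xi)\ne0$, then $2^k\le t$. If $\chi_k^-(\xi)\ne0$, then $2^k\ge t/4$. Moreover,
$$
\frac{w_\pm(t)}{w_\pm(2^k)}=\Big(\frac{2^k}t\Big)^{\pm\varepsilon}\frac{\varphi(t)}{\varphi(2^k)}.
$$
Applying (1) with some $\delta<\varepsilon$, we get
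$$
w_+(t)\,|b_z^+(\xi)|\le C\sum_{2^k\le t}\Big(\frac{2^k}t\Big)^{\varepsilon-\delta}\le C',
\qquad
w_-(t)\,|b_z^-(\xi)|\le C\sum_{2^k\ge t/4}\Big(\frac t{2^k}\Big)^{\varepsilon-\delta}\le C'.
$$
This proves the claim.

**Conclusion.** By Lemma 1 and the hypothesis on $T$, each arrow in
$$
E^{s,\varphi}\xrightarrow{\ a_z^\pm(D)\ }E^{s\pm\varepsilon}\xrightarrow{\ \ T\ \ }F^{r\pm\varepsilon}\xrightarrow{\ b_z^\pm(D)\ }F^{r,\varphi}
$$
is bounded uniformly in $\ell$ and $z$. If $u\in E^{s,\varphi}$ and $\widehat u$ has compact support, then $\chi_\ell(D)u=u$ for large $\ell$. For such $u$, identity (4) gives
$$
\|Tu\|_{F^{r,\varphi}}\le C\|u\|_{E^{s,\varphi}},\tag{5}
$$
with $C$ independent of $u$.

For general $u\in E^{s,\varphi}$, put $u_\ell=\chi_\ell(D)u$. The operators $\chi_\ell(D)$ form an approximate identity on $L_p$ and commute with the multipliers that define the norms. Thus $u_\ell\to u$ in $E^{s,\varphi}$; in the Besov case, use dominated convergence in the sum over $k$. By (5), the sequence $Tu_\ell$ is Cauchy in $F^{r,\varphi}$. By (3), it converges to $Tu$ in $F^{r-\varepsilon}$. Hence $Tu\in F^{r,\varphi}$, and (5) holds for $u$. ∎

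## 4. The domain and its boundary

Fix $\varepsilon>0$. Let $X=\prod_iE_i^{s_i}$ be a finite product in which each $E_i$ is $H_p(\Omega)$, $B_p(\Gamma)$, or one of the Euclidean scales. Write
$$
X^\pm=\prod_iE_i^{s_i\pm\varepsilon},\qquad X^\varphi=\prod_iE_i^{s_i,\varphi},
$$
so that $X^+\subset X^\varphi\subset X^-$. Let $Y$ be another such product. Call a linear map $T$ *admissible* from $X$ to $Y$ if it is bounded $X^-\to Y^-$ and restricts to a bounded map $X^+\to Y^+$.

**Lemma 3.** *Every admissible map is bounded $X^\varphi\to Y^\varphi$.*

*Proof.* If all factors are Euclidean, apply Lemma 2 to each matrix entry of $T$.

By (C2), (C3) and the definitions, the maps $J_\Omega,K_\Omega,J_\Gamma,K_\Gamma$ are admissible. The compositions $J_\Omega K_\Omega$ and $J_\Gamma K_\Gamma$ act on Euclidean products, so they are bounded in the $\varphi$-norms. It follows that each of the four maps is bounded in the $\varphi$-norms:

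- $K_\Omega$ and $J_\Gamma$ are bounded by the definitions of the norms.
- If $u=K_\Omega f$, then $\|J_\Omega u\|=\|J_\Omega K_\Omega f\|\le C\|f\|$. Taking the infimum over $f$ gives $\|J_\Omega u\|\le C\|u\|$.
- By the definition of the spaces on $\Gamma$, we have $\|K_\Gamma f\|=\|J_\Gamma K_\Gamma f\|\le C\|f\|$.

For general $X$ and $Y$, define $J_X,K_X,J_Y,K_Y$ factor by factor, using the identity on Euclidean factors. Then
$$
T=K_Y\,(J_YTK_X)\,J_X .
$$
The middle operator is admissible between Euclidean products. Thus all three operators are bounded in the $\varphi$-norms. ∎

In particular, $X^\varphi$ is isomorphic to the closed subspace $\ker(I-J_XK_X)$ of a Euclidean product, so it is a Banach space.

## 5. Proof of the Theorem

Take $N$ and $M$ from (C4). They do not depend on $s$, $p$ or $\varphi$. Choose $\varepsilon>0$ with $s-\varepsilon>m+1/p$, and put
$$
X=H^s_p(\Omega),\qquad Y=H^{s-2q}_p(\Omega)\times\prod_{j=1}^qB^{s-m_j-1/p}_p(\Gamma).
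$$
By (C4), $P$ is admissible, its kernel in both $X^+$ and $X^-$ is $N$, and $Y^\pm=M\oplus P(X^\pm)$.

Let $W$ be a closed complement of the finite-dimensional space $N$ in $X^-$. Since $N\subset X^+$, the space $W\cap X^+$ is a closed complement of $N$ in $X^+$. So for both signs the map
$$
(W\cap X^\pm)\times M\to Y^\pm,\qquad (u,h)\mapsto Pu+h,
$$
is a bounded bijection of Banach spaces. The two inverses are bounded by the open mapping theorem, and they agree on $Y^+$. Their first component is therefore an admissible map $G$ from $Y$ to $X$, and
$$
y-PGy\in M\qquad(y\in Y^-).\tag{6}
$$

By Lemma 3, both $P:X^\varphi\to Y^\varphi$ and $G:Y^\varphi\to X^\varphi$ are bounded. The remaining assertions follow directly.

- **Kernel.** Since $N\subset X^\varphi\subset X^-$, the kernel of $P$ on $X^\varphi$ is $N$.
- **Range.** We have $M\subset Y^\varphi$, and (6) gives $Y^\varphi=M+P(X^\varphi)$. The sum is direct because $M\cap P(X^-)=\{0\}$. The range is closed, since it equals the kernel of $I-PG$ on $Y^\varphi$. Thus $P$ is Fredholm of index $\dim N-\dim M$.
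- **Uniqueness of the extension.** The isometry $\langle D\rangle^s\varphi(\langle D\rangle)$ of $H^{s,\varphi}_p(\mathbb R^n)$ onto $L_p$ maps the Schwartz space onto itself. Hence the Schwartz space is dense in $H^{s,\varphi}_p(\mathbb R^n)$, and $C^\infty(\overline\Omega)$ is dense in $X^\varphi$. ∎

## 6. Remarks

**Slow variation is not needed.** Condition (i) was used only to obtain (1), and (1) was needed only for one $\delta<\varepsilon$. The proof therefore applies unchanged to every positive smooth $\varphi$ that satisfies (ii), and satisfies (1) for some $0<\delta<s-m-1/p$. Such O-regularly varying weights belong to the setting of [2].

**Regularity.** Let $u\in X^-$ and $Pu\in Y^\varphi$. By (6), $P(u-GPu)\in M\cap P(X^-)=\{0\}$. Hence $u\in GPu+N\subset X^\varphi$.

**Traces and charts.** The proof uses neither the trace theorem for $H^{s,\varphi}_p(\Omega)$ nor the independence of $B^{s,\varphi}_p(\Gamma)$ from the atlas. Both are proved in [1], and both follow from the above.

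For traces, apply the Theorem to the Dirichlet problem for the Laplacian, where $m=0$ and $N$ and $M$ are trivial. For $s>1/p$, the trace then maps $H^{s,\varphi}_p(\Omega)$ boundedly onto $B^{s-1/p,\varphi}_p(\Gamma)$, and harmonic extension is a bounded right inverse. For independence of the atlas, apply Lemma 3 to the identity map between the spaces defined by two atlases.
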